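\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{times}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Universality in the Sherrington--Kirkpatrick Model\\
from One Telescoping Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule
\begin{abstract}
We derive the universality theorem of Carmona and Hu, with its rate and its
almost sure convergence, from a single telescoping sum, using Taylor's formula
and the orthogonality of martingale increments.
\end{abstract}
\hrule
\bigskip

\section{Introduction}

Fix an inverse temperature $\beta>0$ and a field $h\in\R$. Given couplings
$x=(x_{ij})_{1\le i,j\le N}$, the Sherrington--Kirkpatrick model has Hamiltonian
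and partition function
\[
H_N(\sigma,x)=\sum_{1\le i,j\le N}x_{ij}\sigma_i\sigma_j,\qquad
Z_N(\beta,x)=2^{-N}\sum_{\sigma\in\{-1,1\}^N}
e^{\frac{\beta}{\sqrt N}H_N(\sigma,x)+h\sum_i\sigma_i}.
\]
An environment is a family $\xi=(\xi_{ij})$ of independent random variables
such that, for a constant $\gamma$ not depending on $N$,
\begin{equation}\label{eq:ass}
\E\,\xi_{ij}=0,\qquad \E\,\xi_{ij}^2=1,\qquad \E|\xi_{ij}|^3\le\gamma<\infty .
\end{equation}
Necessarily $\gamma\ge1$, and for identically distributed couplings one may take
$\gamma=\E|\xi_{11}|^3$. We write $g$ for the standard Gaussian environment and
put $\alpha_N(\beta,\xi)=\frac1N\E\log Z_N(\beta,\xi)$.

\medskip
Guerra and Toninelli \cite{GT} proved the existence of the Gaussian limit
\begin{equation}\label{eq:GT}
\alpha_\infty(\beta)=\lim_{N\to\infty}\alpha_N(\beta,g).
\end{equation}
(Their Hamiltonian is a sum over $i<j$, which changes $\beta$ by a factor
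$\sqrt2$; the diagonal terms do not affect the average.) Talagrand \cite{Tal}
showed that Bernoulli couplings have the same limit. Carmona and Hu
\cite[Theorem~1]{CH} then obtained the following theorem, with the constant $9$
in place of $\frac12$.

\begin{theorem}\label{thm:free}
For every environment satisfying \eqref{eq:ass},
\[
\frac1N\log Z_N(\beta,\xi)\to\alpha_\infty(\beta)
\quad\text{almost surely and in $L^3$},
\]
and for every $N$,
\[
|\alpha_N(\beta,\xi)-\alpha_N(\beta,g)|\le\frac{\gamma\,\beta^3}{2\sqrt N}.
\]
\end{theorem}

The proof in \cite{CH} consists of two separate arguments. The averages are
compared by approximate integration by parts and interpolation. The fluctuations
are then bounded by applying Burkholder's inequality to the Doob martingale of
$\log Z_N$. Chatterjee \cite{Cha} replaced the first argument by Lindeberg's
method \cite{Lin}, and Starr and Vermesi \cite{SV} by a related expansion in
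powers of $\tanh$. These proofs need only two moments, but the convergence they
establish is in probability or in $L^2$. The shortest proof of the whole theorem
that we know of is therefore Lindeberg's replacement followed by the martingale
argument of \cite{CH}.

The proof below is shorter in two ways. First, there is only one decomposition.
We reveal the couplings one at a time and average over \emph{Gaussian} values of
those not yet revealed. The resulting process runs from $\E\log Z_N(\beta,g)$ to
$\log Z_N(\beta,\xi)$; its drift is Lindeberg's error term, and the rest is a
martingale. Second, Burkholder's inequality is not needed, and no other
concentration theorem takes its place: we expand the square of the martingale
and use orthogonality once more. The same expansion gives almost sure
convergence under a second moment alone (Section~\ref{sec:two}).

The individual devices are classical. The Taylor estimate of the drift is
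Lindeberg's, as used for this model in \cite{Cha}. Averaging over a Gaussian
future is familiar from the martingale central limit theorem \cite{Bol}. The
fact that $\sigma_i\sigma_j$ takes two values is also exploited in \cite{SV},
and our bound on the increments is that of \cite{CH}. The formula for the square
of a martingale is standard, and the moment bound we draw from it is a special
case of known inequalities; see \cite{DFJ} for another elementary proof. What
we contribute is the way these are put together.

\bigskip
The decomposition also applies to the ground state
$S_N(x)=\max_\sigma H_N(\sigma,x)$. By \cite{GT}, the limit
$e_\infty=\lim_N N^{-3/2}\,\E S_N(g)$ exists, and we recover
\cite[Theorem~2]{CH} in the following form.

\begin{theorem}\label{thm:ground}
For every environment satisfying \eqref{eq:ass},
$N^{-3/2}S_N(\xi)\to e_\infty$ almost surely and in $L^3$, and for every $N$,
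\[
N^{-3/2}\,|\E S_N(\xi)-\E S_N(g)|\le\Bigl(\log2+\frac\gamma2\Bigr)N^{-1/6}.
\]
\end{theorem}

The existence of the two Gaussian limits, which define $\alpha_\infty(\beta)$
and $e_\infty$, is all that we take from the literature. In both theorems the
environments for different $N$ may have any joint law.

\section{Decomposition of the free energy}

Let $\Sigma$ be a finite set with positive weights $w(\sigma)$, let
$X_1,\dots,X_d$ be functions from $\Sigma$ to $\{-1,1\}$, and let $t>0$. Define
\[
F(x)=\log\sum_{\sigma\in\Sigma}w(\sigma)\,e^{t\sum_{k=1}^d x_kX_k(\sigma)},
\qquad x\in\R^d .
\]

\begin{lemma}\label{lem:der}
For $1\le k\le d$ and $j=1,2,3$, we have $|\partial_k^jF|\le t^j$.
\end{lemma}

\begin{proof}
As a function of one coordinate $y$, $F$ equals $\log(ae^{ty}+be^{-ty})$ with
$a,b\ge0$ and $a+b>0$. The ratio $m=(ae^{ty}-be^{-ty})/(ae^{ty}+be^{-ty})$ lies
in $[-1,1]$ and satisfies $m'=t(1-m^2)$. The three derivatives are thus
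\[
tm,\qquad t^2(1-m^2),\qquad -2t^3m(1-m^2),
\]
and $2|m|(1-m^2)\le(1+m^2)(1-m^2)\le1$.
\end{proof}

Now let $\xi_1,\dots,\xi_d$ be independent, with laws $\mu_1,\dots,\mu_d$ and
moments as in \eqref{eq:ass}. Let $g_1,\dots,g_d$ be independent with the
standard normal law $\nu$. We write $\mu(f)=\int f\,d\mu$, and $\E_k$ for the
conditional expectation given $\xi_1,\dots,\xi_k$.

\begin{proposition}\label{pro:dec}
We have $F(\xi)=\E F(g)+B+M$, where the random variables $B$ and $M$ satisfy
\[
|B|\le\tfrac12\gamma\,d\,t^3,\qquad \E M=0,\qquad
\E|M|^3\le15\,\gamma\,(d\,t^2)^{3/2}.
\]
\end{proposition}

\begin{proof}
Integrating over the Gaussian variables only, set
\[
f_k(y)=\E_g\,F(\xi_1,\dots,\xi_{k-1},y,g_{k+1},\dots,g_d).
\]
This function is determined by $\xi_1,\dots,\xi_{k-1}$, and
$|f_k^{(j)}|\le t^j$ for $j=1,2,3$ by Lemma~\ref{lem:der} and differentiation
under the integral. Since $\nu(f_1)=\E F(g)$, $\nu(f_{k+1})=f_k(\xi_k)$ and
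$f_d(\xi_d)=F(\xi)$, the sum of the differences $f_k(\xi_k)-\nu(f_k)$ telescopes:
\begin{equation}\label{eq:tel}
F(\xi)-\E F(g)
=\underbrace{\sum_{k=1}^d\bigl(\mu_k(f_k)-\nu(f_k)\bigr)}_{B}
+\underbrace{\sum_{k=1}^d\bigl(f_k(\xi_k)-\mu_k(f_k)\bigr)}_{M}.
\end{equation}

\emph{The drift $B$.} The function $f_k$ differs from its quadratic Taylor
polynomial at $0$ by at most $t^3|y|^3/6$, and this polynomial has the same
integral under $\mu_k$ and $\nu$. As $\E|g_1|^3<2\le2\gamma$, each term of $B$
has absolute value at most $t^3(\gamma+2\gamma)/6=\gamma t^3/2$.

\emph{The martingale $M$.} Let $\Delta_k=f_k(\xi_k)-\mu_k(f_k)$ and
$M_k=\Delta_1+\dots+\Delta_k$, with $M_0=0$. Then $\Delta_k=U_k-\E_{k-1}U_k$,
where $U_k=f_k(\xi_k)-f_k(0)$ satisfies $|U_k|\le t|\xi_k|$. Hence
\begin{equation}\label{eq:inc}
\E_{k-1}\Delta_k=0,\qquad \E_{k-1}\Delta_k^2\le t^2,\qquad
|\Delta_k|\le t(|\xi_k|+1).
\end{equation}
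In particular $\E M=0$, and $\E M_k^2\le d\,t^2$ by orthogonality. Expand the
square:
\begin{equation}\label{eq:square}
M^2=\sum_{k=1}^d\Delta_k^2+2R,\qquad R=\sum_{k=1}^dM_{k-1}\Delta_k .
\end{equation}
The terms of $R$ are again martingale increments, and by \eqref{eq:inc} each has
second moment at most $t^2\,\E M_{k-1}^2\le d\,t^4$. So they are orthogonal, and
$\|R\|_2\le d\,t^2$. The triangle inequality in $L^{3/2}$ now gives
\[
\|M\|_3^2=\|M^2\|_{3/2}\le\sum_{k=1}^d\|\Delta_k\|_3^2+2\|R\|_2
\le\bigl((\gamma^{1/3}+1)^2+2\bigr)d\,t^2\le6\gamma^{2/3}d\,t^2 .
\]
Raise this to the power $3/2$ and note that $6^{3/2}<15$.
\end{proof}

\section{Application to the Sherrington--Kirkpatrick model}

Take $d=N^2$, $t=\beta/\sqrt N$, $X_{ij}(\sigma)=\sigma_i\sigma_j$ and
$w(\sigma)=2^{-N}e^{h\sum_i\sigma_i}$, so that $F(x)=\log Z_N(\beta,x)$. With
$Y_N=M/(\beta N)$, Proposition~\ref{pro:dec} reads
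\begin{equation}\label{eq:SK}
\Bigl|\frac1N\log Z_N(\beta,\xi)-\alpha_N(\beta,g)-\beta Y_N\Bigr|
\le\frac{\gamma\,\beta^3}{2\sqrt N},
\qquad \E Y_N=0,\qquad \E|Y_N|^3\le\frac{15\gamma}{N^{3/2}} .
\end{equation}

\subsection*{The free energy: Theorem \ref{thm:free}}

Taking expectations in \eqref{eq:SK} gives the bound on the averages. Moreover
$\E\sum_N|Y_N|^3<\infty$, so $Y_N\to0$ almost surely and in $L^3$. The
convergence follows from \eqref{eq:SK} and \eqref{eq:GT}. \qed

\subsection*{The ground state: Theorem \ref{thm:ground}}

As in \cite{CH}, take $h=0$ and $\beta=N^{1/6}$. The average $Z_N$ of $2^N$
positive terms lies between the largest term and $2^{-N}$ times that term, so
for every $x$,
\[
0\le N^{-3/2}S_N(x)-\frac1{\beta N}\log Z_N(\beta,x)\le\frac{\log2}{\beta}.
\]
Apply this to $\xi$ and to $g$, and divide the first inequality of
\eqref{eq:SK} by $\beta$. We get
\[
\bigl|N^{-3/2}\bigl(S_N(\xi)-\E S_N(g)\bigr)-Y_N\bigr|
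\le\frac{\log2}{\beta}+\frac{\gamma\,\beta^2}{2\sqrt N}
=\Bigl(\log2+\frac\gamma2\Bigr)N^{-1/6}.
\]
The estimates on $Y_N$ in \eqref{eq:SK} do not depend on $\beta$, so we conclude
as before. \qed

\section{Extensions}

\subsection{The $p$-spin model}

For $p\ge2$, take $d=N^p$, $t=\beta N^{-(p-1)/2}$ and
$X_{i_1\dots i_p}(\sigma)=\sigma_{i_1}\cdots\sigma_{i_p}$. We still have
$d\,t^2=\beta^2N$, so \eqref{eq:SK} holds with its first bound replaced by
$\frac12\gamma\beta^3N^{-(p-1)/2}$. This quantity therefore bounds
$|\alpha_N(\beta,\xi)-\alpha_N(\beta,g)|$, and
$\frac1N\log Z_N(\beta,\xi)-\alpha_N(\beta,g)$ tends to $0$ almost surely and in
$L^3$.

\subsection{Environments with two moments}\label{sec:two}

Return to $p=2$. Chatterjee \cite{Cha} showed that, for identically distributed
couplings, convergence in probability needs no third moment. Almost sure
convergence under this hypothesis is stated in \cite{SV}, although the argument
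in the arXiv version gives convergence in $L^2$. It can be read off from
\eqref{eq:square}.

\begin{proposition}
Let $(\xi_{ij})_{i,j\ge1}$ be an infinite array of independent variables with a
common law $\mu$ of mean $0$ and variance $1$. Then
$\frac1N\log Z_N(\beta,\xi)\to\alpha_\infty(\beta)$ almost surely and in $L^2$.
\end{proposition}

\begin{proof}
The relations \eqref{eq:tel}--\eqref{eq:square} and the bounds
$\E M^2\le d\,t^2$ and $\|R\|_2\le d\,t^2$ used only two moments. Here
$d\,t^2=\beta^2N$. Since $|f_k''|\le t^2$, the Taylor remainder of $f_k$ is also
at most $t^2y^2$. Dominated convergence gives
\[
\frac{|B|}N\le\beta^2\int y^2\min\Bigl(1,\frac{\beta|y|}{\sqrt N}\Bigr)\,
(\mu+\nu)(dy)\longrightarrow0 .
\]
Next, $\E(M/N)^2\le\beta^2/N$, which settles the convergence in $L^2$. Finally,
\[
\Bigl(\frac MN\Bigr)^2\le\frac{\beta^2}{N^3}\sum_{i,j\le N}(|\xi_{ij}|+1)^2
+\frac{2|R|}{N^2}.
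\]
The first term tends to $0$ almost surely by the strong law of large numbers.
So does the second, because $\E(R/N^2)^2\le\beta^4/N^2$ is summable.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bol}
E.~Bolthausen, \emph{Exact convergence rates in some martingale central limit
theorems}, Ann. Probab. \textbf{10} (1982), 672--688.

\bibitem{CH}
P.~Carmona and Y.~Hu, \emph{Universality in Sherrington--Kirkpatrick's spin
glass model}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{42} (2006),
215--222; arXiv:math/0403359.

\bibitem{Cha}
S.~Chatterjee, \emph{A simple invariance theorem}, arXiv:math/0508213 (2005).

\bibitem{DFJ}
S.~W. Dharmadhikari, V.~Fabian and K.~Jogdeo, \emph{Bounds on the moments of
martingales}, Ann. Math. Statist. \textbf{39} (1968), 1719--1723.

\bibitem{GT}
F.~Guerra and F.~L. Toninelli, \emph{The thermodynamic limit in mean field spin
glass models}, Comm. Math. Phys. \textbf{230} (2002), 71--79.

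\bibitem{Lin}
J.~W. Lindeberg, \emph{Eine neue Herleitung des Exponentialgesetzes in der
Wahrscheinlichkeitsrechnung}, Math. Z. \textbf{15} (1922), 211--225.

\bibitem{SV}
S.~Starr and B.~Vermesi, \emph{Some observations for mean-field spin glass
models}, arXiv:0707.0031 (2007).

\bibitem{Tal}
M.~Talagrand, \emph{Gaussian averages, Bernoulli averages, and Gibbs' measures},
Random Structures Algorithms \textbf{21} (2002), 197--204.

\end{thebibliography}

\end{document}
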